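\documentclass[letterpaper]{amsproc}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\DC}{\check{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quantum Products and the Minimum Principle]{Quantum Products,
  Hodge Asymptotics\\ and the Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cattani and Fernandez showed that associative quantum products of
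  weight four correspond to polarized variations of Hodge structure
  with a maximally unipotent, Hodge-Tate limit.  We give a short proof.
  The variation is written in closed form in terms of the potential,
  and the WDVV equations appear as the compatibility condition of one
  linear system with constant coefficients.  The Hodge-Riemann
  inequalities follow from the minimum principle.  From asymptotic
  Hodge theory we use only the existence of the polarized limiting
  mixed Hodge structure.
\end{abstract}

\maketitle

\section{Introduction}

The genus-zero Gromov-Witten invariants of a Calabi-Yau fourfold $X$
deform the cup product on $\oplus_p H^{p,p}(X)$.  When their generating
series converges, quantum multiplication by divisor classes is the
connection form of a polarized variation of Hodge structure near the
large radius limit \cite[\S 8.5]{CoxKatz}.  Cattani and Fernandez
\cite[Theorem~5.3]{CF1} proved an abstract form of this statement,
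together with its converse: associative quantum products of weight four
are equivalent to germs of variations with a maximally unipotent,
Hodge-Tate limit.  Weight three had been treated by Deligne \cite{Del}
and Pearlstein \cite{Pea}.

The proof in \cite{CF1}, and the later one for Frobenius modules of any
weight \cite[Theorem~4.1]{CF2} (see also \cite[\S 4]{FP}), rest on a
general description of period maps at infinity.  One part of that
description is an inductive integration of the horizontality equation
in a nilpotent Lie group \cite[Theorem~2.7]{CF1}.  The other consists
of two theorems on degenerations in several variables,
\cite[Proposition~4.66]{CKS} and \cite[Theorem~2.8]{CK2}, which supply
the Hodge-Riemann inequalities.  Our aim is to prove the weight-four
theorem without any of these three results.

In \S\ref{sec:positivity} we prove the inequalities directly.  Far out
along each interior ray of the monodromy cone they follow by rescaling.
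They can cease to hold only where a certain Gram determinant vanishes,
and the logarithm of this determinant is superharmonic.  The minimum
principle therefore carries them from the rays to a full punctured
polydisk.

In \S\ref{sec:coordinates} we reduce a variation to one vector-valued
series, a generator of its top Hodge bundle.  Horizontality then becomes
a linear system $\del_j\xi_k+\del_k\xi_j=S_{jk}$, which we solve by a
formula.  In \S\ref{sec:frobenius} we give a criterion for
associativity that serves for both the classical and the quantum
product.  It coincides with the compatibility condition of the linear
system, and the correspondence follows in \S\ref{sec:quantum}
(Theorem~\ref{th:main}).  As in \cite[Theorem~4.1]{CF2}, the limit in
that theorem is split over $\R$.  This is tacit in \cite{CF1}, where the
grading of the limit is taken as that of a real algebra.
Theorem~\ref{th:nonsplit} classifies the variations without this
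hypothesis.

Several ingredients have earlier sources.  Recovering a variation from
its top Hodge bundle is the method of Bryant and Griffiths \cite{BG} in
weight three, and the quadratic relations among fourfold periods are
familiar in physics; see for instance \cite[\S A.1.1]{DKP}.  Our
normalized generator is the abstract form of Givental's $J$-function
\cite{Giv,Bar}.  The description of canonical coordinates is that of
Morrison \cite{Mor} and Deligne \cite{Del}.  Lemma~\ref{lem:SV} is
Saint-Venant's compatibility condition from linear elasticity.
Rescaling by a grading goes back to Schmid \cite{Sch}, and Iritani
\cite{Iri} uses it to prove positivity in quantum cohomology.  The
superharmonicity is Griffiths' curvature computation \cite{Gri}, and
the passage from rays to their convex hull is modeled on Bochner's tube
theorem \cite{Boc}.  What appears to be new is the use of this
convexity to obtain the inequalities, together with the closed solution
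of the horizontality equations.  All of these ingredients are proved
below in the form needed.

\section{Positivity at Infinity}
\label{sec:positivity}

Let $V$ be a finite-dimensional complex vector space with a real
structure and a real, nondegenerate, symmetric form $Q$.  Put
$h(u,v)=Q(u,\bar v)$.  A filtration
$0=F^5\subset F^4\subset\dots\subset F^0=V$ with $F^p=(F^{5-p})^\perp$
is a \textsl{polarized Hodge structure} of weight four if $V$ is the
direct sum of the spaces $H^{p,4-p}=F^p\cap\overline{F^{4-p}}$ and
$(-1)^ph$ is positive definite on $H^{p,4-p}$.  These spaces are
$h$-orthogonal.

We write $q_j=e^{2\pi iz_j}$ and $\del_j=\del/\del z_j$ for
$1\le j\le r$.  A germ of polarized variation of Hodge structure on
$(\Delta^*)^r$ with unipotent monodromy, or a \textsl{variation} for
short, is given by commuting, real, nilpotent, $Q$-skew operators
$N_1,\dots,N_r$ and a holomorphic family of polarized Hodge structures
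\begin{equation}\label{eq:period}
  \Phi(z)=e^{N(z)}\,\Psi(q),\qquad N(z):=\sum_j z_jN_j .
\end{equation}
The family is defined when all $\im z_j$ are large, and it is required
to be \textsl{horizontal}: $\del_j\Phi^p\subset\Phi^{p-1}$.  The
following theorem provides the limiting mixed Hodge structure.  It is
the only result of Hodge theory that we quote.

\begin{theorem}[{\cite[Theorems 4.12 and 6.16]{Sch},
    \cite[Theorem 3.3]{CK1}}]\label{th:limit}
  The map $\Psi$ extends holomorphically across $q_1\cdots q_r=0$.  The
  weight filtration $W$ of $N(y)$, centered at $4$, does not depend on
  $y\in\R^r_{>0}$.  With $F_0=\Psi(0)$, the pair $(W,F_0)$ is a mixed
  Hodge structure, the $N_j$ are morphisms of type $(-1,-1)$, and every
  such $N(y)$ polarizes it.
\end{theorem}

The limit is of \textsl{Hodge-Tate type} when $V$ is the direct sum of
the spaces $V_{2p}:=F_0^{4-p}\cap W_{8-2p}$, $0\le p\le4$.  In that case
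\begin{equation}\label{eq:filtrations}
  F_0^p=\bigoplus_{a\le 4-p}V_{2a},\qquad
  W_{2p}=W_{2p+1}=\bigoplus_{a\ge 4-p}V_{2a}.
\end{equation}
It is \textsl{split} when the $V_{2p}$ are real.  The next definition
spells out the limits of interest.  Conditions (a) and (c) are the
conclusions of Theorem~\ref{th:limit} in the split Hodge-Tate case, and
(b) says that the origin is a \textsl{maximally unipotent} boundary
point.

\begin{definition}\label{def:datum}
  A \textsl{limit datum} consists of $(V,Q)$, a real grading
  $V=V_0\oplus V_2\oplus\dots\oplus V_8$, commuting real skew operators
  $N_1,\dots,N_r$, and a real vector $e_0$, such that:
  \begin{enumerate}
  \item[(a)] $Q$ pairs $V_{2p}$ only with $V_{8-2p}$, and
    $N_jV_{2p}\subset V_{2p+2}$;
  \item[(b)] $e_0$ is a basis of $V_0$, and the vectors $T_j:=N_je_0$
    are a basis of $V_2$;
  \item[(c)] for $N=N(y)$, $y\in\R^r_{>0}$, and $p=0,1,2$, the map
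    $N^{4-2p}\colon V_{2p}\to V_{8-2p}$ is bijective, and
    $h(v,N^{4-2p}v)>0$ for $0\ne v\in P_{2p}:=V_{2p}\cap\ker N^{5-2p}$.
  \end{enumerate}
\end{definition}

Fix a limit datum and define $F_0$ and $W$ by \eqref{eq:filtrations}.
By (c), $W$ is the weight filtration of every $N(y)$, $y\in\R^r_{>0}$.
Let $\DC$ be the variety of isotropic flags $F^4\subset F^3$ of
dimensions $1$ and $r+1$, completed by $F^2=(F^3)^\perp$ and
$F^1=(F^4)^\perp$.  Let $D\subset\DC$ be the set of polarized Hodge
structures.

\begin{lemma}\label{lem:signature}
  A flag $F\in\DC$ lies in $D$ if and only if $h$ is positive on $F^4$
  and has signature $(1,r)$ on $F^3$.  Moreover, $e^{iN(y)}F_0\in D$ for
  all $y\in\R^r_{>0}$.
\end{lemma}

\begin{proof}
  Put $N=N(y)$.  By (c), $V_2=\C Ne_0\oplus P_2$ and
  $V_4=\C N^2e_0\oplus NP_2\oplus P_4$.  The last sum is $h$-orthogonal,
  with signs $+,-,+$.  The orthogonal complement of $V_4$ is a sum of
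  $r+1$ hyperbolic planes, so $h$ has exactly $2r$ negative squares.
  If $h$ has signature $(1,r)$ on $F^3$, the $h$-orthogonal sum
  $F^3\oplus\overline{F^3}$ accounts for all of them.  Hence $h$ is
  positive on its complement $F^2\cap\overline{F^2}$, and the first
  assertion follows.

  Next, $h(e^{iN}u,e^{iN}v)=h(e^{2iN}u,v)$.  On
  $F_0^3=\vspan(e_0,Ne_0)\oplus P_2$ this form makes the two summands
  orthogonal.  On $P_2$ it is $-2h(u,N^2v)$, which is negative definite.
  Its matrix in $e_0,Ne_0$ is
  \[
    Q(e_0,N^4e_0)\begin{pmatrix}2/3&4i/3\\-4i/3&2\end{pmatrix},
  \]
  which has positive first entry and negative determinant.
\end{proof}

We say that an operator \textsl{raises degrees} if it maps each
$V_{2p}$ into $\oplus_{a>p}V_{2a}$.

\begin{theorem}\label{th:positivity}
  Let $\Psi$ be a holomorphic map from a neighborhood of $0\in\C^r$ to
  $\DC$, with $\Psi(0)=gF_0$ for some $g$ such that $g-1$ raises
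  degrees.  If $\Phi(z)=e^{N(z)}\Psi(q)$ is horizontal, then there is a
  $t_0$ such that $\Phi(z)\in D$ whenever all $\im z_j>t_0$.
\end{theorem}

\begin{proof}
  On a small polydisk, $\Psi^4$ projects isomorphically to $V_0$ and
  $\Psi^3$ to $V_0\oplus V_2$.  So $\Psi^4$ has a holomorphic generator
  $u_0=e_0+\cdots$, which is completed to a frame of $\Psi^3$ by vectors
  $u_j=T_j+\cdots$; the dots are terms of higher degree.  Let $K_4$ and
  $K_3$ be the Gram determinants of $h$ in the corresponding frames
  $e^{N(z)}u_\alpha(q)$ of $\Phi^4$ and $\Phi^3$, and put $K=|K_3K_4|$.

  By Lemma~\ref{lem:signature}, the set $\Omega=\Phi^{-1}(D)$ is open,
  $K>0$ on $\Omega$, and a limit point of $\Omega$ at which $K\neq0$
  belongs to $\Omega$.  Both $K$ and $\Omega$ are invariant under
  translation by $\Z^r$.  Hence
  \[
    Y:=\{y\in\R^r:\ \R^r+iy\subset\Omega\}
  \]
  is open.

  \smallskip
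  \textsl{Step 1: if $C\subset\R^r_{>0}$ is compact, then $tC\subset Y$
    for all large $t$.}
  Let $\rho_t$ act on $V_{2p}$ by $t^{2-p}$.  It is a real isometry, so
  it preserves $D$, and
  \[
    \rho_t\,\Phi(x+ita)=e^{N(x/t+ia)}\,\rho_t\Psi(q).
  \]
  As $t\to\infty$ we have $t^{-2}\rho_tu_0\to e_0$ and
  $t^{-1}\rho_tu_j\to T_j$.  The right side therefore tends to
  $e^{iN(a)}F_0\in D$, uniformly for $x\in[0,1]^r$ and $a\in C$.

  \smallskip
  \textsl{Step 2: in $\Omega$, the function $\log K$ is superharmonic
    along complex lines.}
  Let $\zeta$ be a coordinate on a line, let $F\in D$ be the value of
  $\Phi$ at $\zeta=0$, and let $p\in\{3,4\}$.  A change of holomorphic
  frame alters $\log|K_p|$ by a harmonic function.  Take a basis
  $v_\alpha$ of $F^p$ adapted to the Hodge decomposition, with
  $h(v_\alpha,v_\beta)=\epsilon_\alpha\delta_{\alpha\beta}$,
  $\epsilon_\alpha=\pm1$.  Extend it to a frame
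  $v_\alpha+w_\alpha(\zeta)$ of $\Phi^p$ with $w_\alpha(\zeta)$
  $h$-orthogonal to $F^p$.  In this frame
  \[
    \log|K_p|=|\zeta|^2\sum_\alpha\epsilon_\alpha\,
    h\bigl(w_\alpha'(0),w_\alpha'(0)\bigr)+O(|\zeta|^3).
  \]
  By horizontality, $w'_\alpha(0)=0$ if $v_\alpha\in F^{p+1}$, and
  $w'_\alpha(0)\in H^{p-1,5-p}$ if $v_\alpha\in H^{p,4-p}$.  Since $h$
  has opposite signs on these two Hodge components, every term of the
  sum is $\le0$.

  \smallskip
  \textsl{Step 3: if a segment $I=[y',y'']$ lies in $Y$, then the minimum
    of $K$ on $\R^r+iI$ is attained over an endpoint.}
  For $\varepsilon>0$ the function
  \[
    \log K\bigl(x+iy'+i\tau(y''-y')\bigr)-\varepsilon\tau^2
  \]
  has a minimum on the compact set $(\R/\Z)^r\times[0,1]$.  By Step~2,
  its Laplacian along each line $\zeta\mapsto x+iy'+\zeta(y''-y')$, on
  which $\tau=\im\zeta$, is at most $-2\varepsilon$.  So the minimum
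  occurs at $\tau=0$ or $\tau=1$.  Now let $\varepsilon\to0$.

  \smallskip
  \textsl{Step 4: conclusion.}
  Put $\one=(1,\dots,1)$.  Choose $t_0>0$ with $t\one\in Y$ for all
  $t\ge t_0$, and set $b=t_0\one$.  Given $a\in\R^r_{>0}$, let
  $a_\lambda=(1-\lambda)\one+\lambda a$ for $0\le\lambda\le1$.  By Step~1
  there is a $t\ge1$ such that $b+ta_\lambda=t(a_\lambda+b/t)$ lies in
  $Y$ for every $\lambda$.  Over the endpoints of all the segments
  $I_\lambda=[b,b+ta_\lambda]$, the function $K$ then has a common
  positive lower bound.

  The set of $\lambda$ with $I_\lambda\subset Y$ is open and contains
  $0$.  It is also closed: by Step~3 the same lower bound holds over
  every such $I_\lambda$, and hence over a limit of them.  Thus
  $b+a\in I_1\subset Y$.
\end{proof}

\section{Canonical Coordinates and Isotropic Series}
\label{sec:coordinates}

We keep the limit datum fixed and determine all variations with this
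limit.  Let $\gm$ be the space of convergent power series in $q$ without
constant term.  A change of coordinates $z_j'=z_j+\gamma_j(q)$ with
$\gamma_j\in\gm$ is called \textsl{simple}, as in \cite[\S3]{CF1}.  It
replaces $\Psi$ by $e^{-N(\gamma)}\Psi$ and so preserves the limit.

A variation has a unique generator $\omega$ of $\Phi^4$ whose
$V_0$-component is $e_0$.  By \eqref{eq:period}, the $V_2$-component of
$\omega$ is $\sum_j(z_j+\gamma_j(q))T_j$ with $\gamma_j\in\gm$.  Hence
exactly one simple change makes this component equal to $\sum_jz_jT_j$.
The resulting coordinates are called \textsl{canonical}.  In them,
\begin{equation}\label{eq:omega}
  \omega=e^{N(z)}J,\qquad J=e_0+\psi+\chi+\kappa,
\end{equation}
where $\psi\in\gm\otimes V_4$, $\chi\in\gm\otimes V_6$ and
$\kappa\in\gm\otimes V_8$.  We call any series $J$ of this form
\textsl{isotropic} if
\begin{equation}\label{eq:isotropic}
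  Q(\omega,\omega)=0,\qquad Q(\del_j\omega,\del_k\omega)=0
  \quad\text{for all } j,k.
\end{equation}

\begin{prop}\label{prop:series}
  Variations with the given limit, taken up to simple changes of
  coordinates, correspond bijectively to isotropic series, by
  \begin{equation}\label{eq:flag}
    \Phi^4=\C\,\omega,\qquad
    \Phi^3=\vspan(\omega,\del_1\omega,\dots,\del_r\omega).
  \end{equation}
\end{prop}

\begin{proof}
  For a variation in canonical coordinates, the vectors
  $\omega,\del_j\omega$ lie in $\Phi^3$ and have lowest terms $e_0,T_j$.
  They therefore span this isotropic space, which gives
  \eqref{eq:isotropic} and \eqref{eq:flag}.

  Conversely, let $J$ be isotropic.  Differentiating
  \eqref{eq:isotropic} gives
  $Q(\omega,\del_j\omega)=Q(\omega,\del_j\del_k\omega)=0$.  It also shows
  that $Q(\del_j\del_k\omega,\del_l\omega)$ is skew in $k,l$; being
  symmetric in $j,k$, this tensor vanishes.  So \eqref{eq:flag} defines
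  a map to $\DC$ with $\del_j\Phi^4\subset\Phi^3$ and
  $\del_j\Phi^3\subset\Phi^2$.  The inclusion
  $\del_j\Phi^2\subset\Phi^1$ is dual to the first of these.  Finally,
  $\Psi=e^{-N(z)}\Phi$ is the flag given by $J$ and the vectors
  $N_jJ+\del_jJ$.  It is holomorphic in $q$, with $\Psi(0)=F_0$.  By
  Theorem~\ref{th:positivity}, $\Phi$ is a variation.  It has the given
  limit, and its coordinates are canonical.
\end{proof}

It remains to solve \eqref{eq:isotropic}.  Subscripts on $\psi$ will
denote derivatives in $z$.  Since $e^{N(z)}$ is an isometry and
\[
  e^{-N(z)}\del_j\omega\equiv T_j+\psi_j+(N_j\psi+\del_j\chi)
  \pmod{V_8},
\]
the equations \eqref{eq:isotropic} read
\begin{equation}\label{eq:system}
  2Q(e_0,\kappa)=-Q(\psi,\psi),\qquad
  \del_j\xi_k+\del_k\xi_j=S_{jk},
\end{equation}
where
\[
  \xi_j:=-Q(T_j,\chi),\qquad
  S_{jk}:=Q(\psi_j,\psi_k)-2Q(N_jN_ke_0,\psi).
\]
The first equation merely defines $\kappa$, and the $\xi_j$ are linear
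coordinates of $\chi$.  To solve the second we use the operator
$E=\sum_j\del_j$.  It multiplies a monomial of degree $d$ in $q$ by
$2\pi id$, so it is invertible on $\gm$.

\begin{lemma}\label{lem:SV}
  For arbitrary $S_{jk}=S_{kj}\in\gm$, the system
  $\del_j\xi_k+\del_k\xi_j=S_{jk}$ has a solution in $\gm$ if and only if
  \[
    R_{jklm}:=\del_l\del_mS_{jk}+\del_j\del_kS_{lm}
  \]
  is symmetric in its four indices.  The solution is unique:
  \begin{equation}\label{eq:solution}
    \xi_j=E^{-1}\sum_kS_{jk}-\frac12\,E^{-2}\del_j\sum_{k,l}S_{kl}.
  \end{equation}
\end{lemma}

\begin{proof}
  Suppose that $\xi$ is a solution.  Substitution shows that $R$ is
  symmetric.  Summing the system over both indices gives
  $2E\sum_k\xi_k=\sum_{k,l}S_{kl}$, and summing over $k$ alone then gives
  \eqref{eq:solution}.  Conversely, the series \eqref{eq:solution}
  satisfy
  \[
    E^2(S_{jk}-\del_j\xi_k-\del_k\xi_j)=\sum_{l,m}(R_{jklm}-R_{jlkm}),
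  \]
  which vanishes if $R$ is symmetric.
\end{proof}

\begin{prop}\label{prop:WDVV}
  Let $\psi\in\gm\otimes V_4$ and put $\mu_{jk}=N_jN_ke_0+\psi_{jk}$.
  Then $\psi$ is the $V_4$-component of an isotropic series if and only
  if
  \begin{equation}\label{eq:WDVV}
    Q(\mu_{jk},\mu_{lm})\ \text{ is symmetric in } j,k,l,m.
  \end{equation}
  That series is unique, and is given by \eqref{eq:system} and
  \eqref{eq:solution}.
\end{prop}

\begin{proof}
  Write $Q$ as a dot product.  The Leibniz rule gives
  \begin{align*}
    R_{jklm}+2\,\mu_{jk}\cdot\mu_{lm}
    ={}&\psi_j\cdot\psi_{klm}+\psi_k\cdot\psi_{jlm}
        +\psi_l\cdot\psi_{jkm}+\psi_m\cdot\psi_{jkl}\\
       &+2\,(\psi_{jk}\cdot\psi_{lm}+\psi_{jl}\cdot\psi_{km}
        +\psi_{jm}\cdot\psi_{kl})\\
       &+2\,e_0\cdot N_jN_kN_lN_me_0 .
  \end{align*}
  The right side is symmetric in all four indices, so \eqref{eq:WDVV} is
  the condition of Lemma~\ref{lem:SV}.
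\end{proof}

\section{Frobenius Algebras and Nilpotent Orbits}
\label{sec:frobenius}

A \textsl{Frobenius algebra of weight four} is a commutative,
associative, graded algebra $(V=V_0\oplus V_2\oplus\dots\oplus V_8,*_0)$
with unit $e_0$ spanning $V_0$, together with a nondegenerate symmetric
form $\CB$.  The form pairs $V_{2p}$ only with $V_{8-2p}$ and satisfies
$\CB(u*_0v,w)=\CB(u,v*_0w)$.  All of these data are real.  The
\textsl{classical potential} is the cubic
$\phi_0(v)=\frac16\CB(v*_0v,v)$.  Put
\begin{equation}\label{eq:QB}
  Q(u,v)=(-1)^p\,\CB(u,v)\qquad(u\in V_{2p}).
\end{equation}
An operator of degree $2$ is $\CB$-symmetric exactly when it is
$Q$-skew.  By duality, such an operator is determined by its restriction
to $V_0\oplus V_2$.

A \textsl{framing} is a real basis $T_1,\dots,T_r$ of $V_2$ whose
strictly positive combinations all polarize the algebra.  This means
that the operators $N_j=T_j*_0$ satisfy Definition~\ref{def:datum}(c).
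The individual $T_j$ need not polarize.

\begin{lemma}\label{lem:associative}
  Let the graded space $V$, the vector $e_0$ and the form $\CB$ be as
  above.  Let $c$ be a symmetric trilinear form with
  $c(e_0,\cdot,\cdot)=\CB$ which vanishes on homogeneous triples of total
  degree greater than $8$.  Then $\CB(u*v,w)=c(u,v,w)$ defines a
  commutative product with unit $e_0$.  Let $T_j$ be a basis of $V_2$,
  and let $\mu_{jk}$ be the $V_4$-component of $T_j*T_k$.  The product
  is associative if and only if \eqref{eq:WDVV} holds.
\end{lemma}

\begin{proof}
  The first assertion is immediate.  Since
  $\CB((t*u)*v,w)=\CB(t*u,v*w)$, associativity means that this
  expression is symmetric in $t,u,v,w$.  Take the arguments homogeneous.
  If one of them is $e_0$, the value is $c$ of the other three.  If the
  total degree exceeds $8$, the value is zero, because $u*v$ has no
  component of degree less than $\deg u+\deg v$.  In the remaining case
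  all four lie in $V_2$, and
  $\CB(T_j*T_k,T_l*T_m)=Q(\mu_{jk},\mu_{lm})$.
\end{proof}

\begin{prop}[{cf.\ \cite[Proposition 4.4]{CF1}}]\label{prop:classical}
  The rules \eqref{eq:QB} and $N_j=T_j*_0$ give a bijection between
  framed Frobenius algebras of weight four and limit data.
\end{prop}

\begin{proof}
  A framed algebra gives a limit datum by definition.  Conversely, take
  a limit datum and define $\CB$ by \eqref{eq:QB}.  The trilinear form
  $c$ of a graded product is supported in total degree $8$, where either
  one argument lies in $V_0$ or the degrees are $2,2,4$.  So the only
  candidate is the real form given by $c(e_0,\cdot,\cdot)=\CB$ and
  $c(T_j,T_k,v)=\CB(N_jN_ke_0,v)$ for $v\in V_4$.  Its product is
  associative by Lemma~\ref{lem:associative}, because
  $Q(N_jN_ke_0,N_lN_me_0)=Q(e_0,N_jN_kN_lN_me_0)$.  Multiplication by
  $T_j$ agrees with $N_j$ on $V_0\oplus V_2$, hence everywhere.
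\end{proof}

A limit datum is in turn equivalent to its \textsl{nilpotent orbit}
$\{N_1,\dots,N_r;F_0\}$ together with $e_0$, since $W$ and $F_0$
determine the grading.

\section{Quantum Products and Variations}
\label{sec:quantum}

Fix a framed Frobenius algebra of weight four.  For $v\in V$, write
$\sum_jz_jT_j$ and $v_4$ for its components in $V_2$ and $V_4$.  The
following is \cite[Definition~5.1]{CF1}, stated without a basis of
$V_4$.

\begin{definition}
  A \textsl{potential} is a function $\phi=\phi_0+\phi_\hbar$ whose
  \textsl{quantum part} has the form $\phi_\hbar(v)=\CB(v_4,\psi(q))$,
  with $\psi\in\gm\otimes V_4$.  Its \textsl{quantum product} is the
  family of products defined by
  $\CB(t*u,w)=\del_t\del_u\del_w\phi$.  The \textsl{small} quantum
  product is the restriction of this family to $V_2$.
\end{definition}

For a variation with a Hodge-Tate limit, the standard chart of $\DC$ at
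$F_0$ gives a unique expression $\Psi(q)=e^{\Gamma(q)}F_0$, where
$\Gamma$ is holomorphic, is $Q$-skew and raises degrees.  Let
$\Gamma_{-a}$ be its component of degree $2a$.  A \textsl{marking} is a
nonzero real element of $\gr^W_8$; in the split case we identify it with
a real vector $e_0\in V_0$.  An isomorphism of marked variations is a
real isometry which, after a simple change of coordinates, matches the
$N_j$, the markings and the maps $\Phi$.

\begin{theorem}[Cattani--Fernandez]\label{th:main}
  Up to isomorphism, the following objects correspond bijectively:
  \begin{itemize}
  \item framed Frobenius algebras of weight four with an associative
    quantum product;
  \item marked germs of polarized variations of Hodge structure of
    weight four, with a maximally unipotent boundary point at the origin
    and a split Hodge-Tate limit.
  \end{itemize}
  The unit corresponds to the marking, and the classical potential to
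  the nilpotent orbit.  In canonical coordinates the quantum part of the
  potential and the function $\Gamma$ determine each other, with
  $\psi=\Gamma_{-2}e_0$.  In the frame $G=e^{N(z)}e^{\Gamma}$ the Hodge
  filtration is constant, and the flat connection is $\del_j+T_j*$, where
  $*$ is the small quantum product.
\end{theorem}

\begin{proof}
  By Theorem~\ref{th:limit}, a variation as in the statement has a limit
  datum.  Proposition~\ref{prop:classical} matches limit data with framed
  algebras, that is, marked nilpotent orbits with classical potentials.
  Fix such a pair, and let $\phi$ be a potential.

  The third derivatives of $\phi_\hbar$ vanish except in directions of
  degrees $2,2,2$ or $2,2,4$.  So Lemma~\ref{lem:associative} applies to
  the third derivative of $\phi$ at every point.  The $V_4$-component of
  $T_j*T_k$ is $\mu_{jk}=N_jN_ke_0+\psi_{jk}$.  Hence the product
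  determines $E^2\psi$, and so $\psi$, and it is associative exactly when
  \eqref{eq:WDVV} holds; these are the WDVV equations.
  Propositions~\ref{prop:WDVV} and~\ref{prop:series} now give bijections
  \[
    \{\psi\text{ satisfying \eqref{eq:WDVV}}\}\longleftrightarrow
    \{\text{isotropic series}\}\longleftrightarrow
    \{\text{variations with this limit}\},
  \]
  the last set being taken up to simple changes of coordinates.  All the
  constructions commute with isomorphisms of limit data.  This proves
  the correspondence.

  The series $\psi$ determines $\Psi$, hence $\Gamma$.  In the other
  direction, $e^\Gamma e_0=J$ gives $\Gamma_{-1}e_0=0$ and
  $\Gamma_{-2}e_0=\psi$.

  Finally, $\Phi=GF_0$.  The operator $A_j=G^{-1}\del_jG$ is skew and
  raises degrees, so by horizontality it is homogeneous of degree $2$.
  We have $\omega=Ge_0$.  The $V_2$-component of $\del_j\omega=GA_je_0$
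  gives $A_je_0=T_j$.  The $V_4$-component of
  $\del_j\del_k\omega=GA_jT_k$ then gives $A_jT_k=\mu_{jk}$.  Thus $A_j$
  and small quantum multiplication by $T_j$ agree on $V_0\oplus V_2$,
  hence everywhere.
\end{proof}

By skewness, $\Gamma_{-1}e_0=0$ is equivalent to $\Gamma_{-1}V_6=0$,
which is how canonical coordinates are defined in \cite{CF1}.  Together
with the formula for the connection, this shows that the correspondence
is the one constructed there.

Since Theorem~\ref{th:positivity} allows $g\ne1$, it also accounts for
the limits that are not split.

\begin{theorem}\label{th:nonsplit}
  The marked variations of weight four with a maximally unipotent,
  Hodge-Tate limit are exactly the maps $e^{i\delta}\Phi$, where $\Phi$
  is as in Theorem~\ref{th:main} and $\delta$ is a real skew operator
  that raises degrees and commutes with the $N_j$.  The pair
  $(\Phi,\delta)$ is unique, and the limit is split if and only if
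  $\delta=0$.
\end{theorem}

\begin{proof}
  The map $e^{i\delta}\Phi=e^{N(z)}e^{i\delta}\Psi$ is horizontal, so it
  is a variation by Theorem~\ref{th:positivity}.  Its limit is graded by
  the spaces $e^{i\delta}V_{2p}$.

  Conversely, let $\Phi'$ be a variation as in the statement, with
  limiting grading $V'_{2p}$.  We use Deligne's splitting (cf.\
  \cite[\S2]{CKS}), which is elementary in this case.  The grading
  $V'_{2p}$ and its conjugate give two identifications of $(V,Q,N_j)$
  with its associated graded for $W$.  They differ by the unique $g$ that
  induces the identity on $\gr^W$ and satisfies
  $gV'_{2p}=\overline{V'_{2p}}$.  So $g$ is a unipotent isometry
  commuting with the $N_j$, and $\bar g=g^{-1}$ by uniqueness.  Hence
  $g=e^{-2i\delta}$, where $\delta$ is real and skew, lowers $W$, and
  commutes with the $N_j$.

  This $\delta$ is the only real operator lowering $W$ for which the
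  grading $V_{2p}:=e^{-i\delta}V'_{2p}$ is real.  The new grading
  satisfies (a).  It also satisfies (b) and (c), which can be read on
  $\gr^W$, so it defines a limit datum.  By Theorem~\ref{th:positivity},
  $\Phi=e^{-i\delta}\Phi'$ is a variation with this limit.
\end{proof}

\begin{remark}
  Every change of coordinates preserving each boundary divisor is a
  simple change followed by a rescaling $z'=z+\alpha$, $\alpha\in\C^r$.
  Up to isomorphism, the rescaling replaces $\psi(q)$ by
  $\psi(e^{-2\pi i\alpha}q)$ and $\delta$ by $\delta-N(\im\alpha)$.  For
  $r=1$, the choices $\delta=\lambda N_1^3$, $\lambda\in\R$, therefore
  give variations with the same quantum product that are pairwise
  non-isomorphic in any coordinates.  So the splitting cannot be omitted
  from Theorem~\ref{th:main} unless $\delta$ is added to the data.
\end{remark}

\end{document}
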